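\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Err}{Err}

\title{Second-Order Asymptotics for Random Euclidean Minimal Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal matching of a unit-rate Poisson process in a $d$-dimensional cube or torus of side $R$ is known to have mean length $\beta_dR^d+O(R^{d-1})$. We determine the term of order $R^{d-1}$ in every dimension $d\ge2$. On the torus it vanishes. In the cube it is asymptotic to a constant times the surface area. In particular, for a Poisson sample of intensity $n$ in the unit square, the mean length minus $\beta_2\sqrt n$ converges, and the limit is zero under periodic boundary conditions. The main step shows that two stationary matchings of minimal cost differ along at most one infinite alternating path. Its proof constructs an optimal dual solution as a function of the point process and displaces the points slightly. It follows that nearly optimal matchings can be cut and rejoined at negligible cost per unit area.
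\end{abstract}

\section{Introduction}
For a finite set $X$, let $F(X)$ be the least total length of $\lfloor \#X/2\rfloor$ disjoint pairs of points of $X$. Let $\eta$ be a unit-rate Poisson process and let $Q_R=[0,R]^d$, where $d\ge 2$. There is a constant $\beta=\beta_d\in(0,\infty)$ such that
\begin{equation}\label{eq:known}
\E F(\eta\cap Q_R)=\beta R^d+O(R^{d-1}).
\end{equation}
The same estimate holds on the flat torus $\T_R=\R^d/R\Z^d$. The error arises when a large instance is cut into boxes and the solutions are patched together. This paper identifies its asymptotic form in both geometries.

The question matters because $\beta$ is not known in closed form and is estimated by extrapolation from finite instances. Simulations use periodic boundary conditions in the expectation that these remove the term of order $R^{d-1}$. That does not follow from the absence of a boundary. An antiferromagnet on a torus of odd side, for example, pays an energy of order $R^{d-1}$. A matching could do the same if it split into many long independent strips, each with its own parity constraint. Likewise, the boundary term in the cube need not converge if the bulk can transmit a rigid structure from one face to another.

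We exclude these possibilities. Our argument does not require the optimal matching to be unique in infinite volume, nor its correlations to decay. It shows only that two optimal matchings cannot differ along many long disjoint paths, and this is enough to pass from one to the other cheaply.

\subsection{Related work}
\subsubsection{Laws of large numbers and rates}
Beardwood, Halton and Hammersley \cite{BHH} proved the law of large numbers for the traveling salesman tour. It was extended to matchings in \cite{Pap} and to general subadditive functionals in \cite{Ste}. The rate \eqref{eq:known} goes back to Alexander \cite{Ale} and Redmond and Yukich \cite{RY}; see also \cite{Yuk}. For the planar tour, Rhee \cite{Rhe} showed that the correction is bounded above and below by positive multiples of $R$. To our knowledge, it has remained open whether the correction divided by $R^{d-1}$ converges, for either problem and in any dimension $d\ge2$.

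\subsubsection{Periodic boundary conditions}
The torus has the same constant $\beta$ as the cube \cite{Jai,Yuk}, and this holds for all rectangular tori of bounded aspect ratio. Numerical work on tours \cite{Cerf} and matchings \cite{BM} predicts a relative correction of order $R^{-d}$ on the torus. The rigorous bounds known to us come from comparison with the cube and give relative error $O(R^{-1})$. We improve this to $o(R^{-1})$, but do not obtain the predicted rate.

\subsubsection{Differences between optimal configurations}
Minimal matchings of infinite point sets are studied in \cite{HJW}. For the monomer-dimer model with independent weights on $\Z^d$, Krishnan and Ray \cite{KR} proved uniqueness of the ground state. The result closest to our main step is that of Newman and Stein \cite{NS01}: two ground states of the planar Edwards--Anderson spin glass, obtained from coupling-independent boundary conditions, differ by at most one domain wall. We borrow their idea of joining neighboring walls by short rungs. Their proof changes individual couplings, which is not possible for Euclidean distances. We use linear programming duality instead, together with the square-root gain from random perturbations that underlies the arguments of Imry and Ma \cite{IM} and Aizenman and Wehr \cite{AW}. Our treatment of parity is modeled on gauge arguments for spin glasses, as in \cite{NS92}.

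\subsubsection{Other related topics}
Fluctuations of Euclidean optimization problems around their means have been studied recently in \cite{DMT,Su}. Our results concern the mean itself.

\subsection{Main contributions and outline}
\begin{itemize}
\item Section \ref{sec:torus} treats the torus. Theorem \ref{thm:torus} shows that there is no term of order $R^{d-1}$. The main tools are Proposition \ref{prop:onepath}, on the difference of two optimal stationary matchings, and Proposition \ref{prop:exchange}, which exchanges two matchings across a barrier.
\item Section \ref{sec:cube} treats the cube. Theorem \ref{thm:cube} proves that the boundary constant exists.
\item Section \ref{sec:conclusions} lists the questions that remain. Appendix \ref{app} proves the auxiliary results.
\end{itemize}

\subsection{Notation}
We write $|A|$ for volume and $X+Y$ for the symmetric difference of point sets. A \emph{chain} $J$ is a finite family of line segments. Its total length is $\len(J)$, and $\partial J$ is the set of points that are endpoints of an odd number of its segments. We identify a matching with its segments, and $J\cap A$ is obtained by clipping the segments to $A$. Decomposing a chain into paths shows that
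\begin{equation}\label{eq:chain}
F(X)\le \len(J)\qquad\text{if }\partial J=X\text{ or }\partial J=X+\{z\}\text{ for some point }z.
\end{equation}
A set \emph{separates} a pair if it contains exactly one of its two points. For a stationary family of weighted finite sets, $\I[\,\cdot\,]$ denotes the mean total weight per unit volume. By the mass transport principle, it does not matter to which point of a set its weight is assigned. See \cite{LP} for background on Poisson processes and Palm measures. Constants $c,C>0$ depend only on $d$ unless stated otherwise.

\section{Matching on the torus}\label{sec:torus}
\subsection{Main result}
\begin{theorem}\label{thm:torus}
For every $d\ge2$, the minimal matching of a unit-rate Poisson process on $\T_R$ satisfies
\[
\E F(\eta\cap\T_R)=\beta R^d+o(R^{d-1})\qquad\text{as }R\to\infty.
\]
\end{theorem}

The proof cuts two tori into slabs and reassembles them into three smaller tori. Matchings can be carried through this operation without changing their total length, but some vertices acquire the wrong parity. We show that there are $o(R^{d-1})$ such defects and that they can be removed at cost $o(R^{d-1})$.

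\subsection{Optimal stationary matchings}
\begin{definition}
A \emph{stationary matching} is a random perfect matching $M$ of the Poisson process $\eta$ in $\R^d$ such that $(\eta,M)$ is translation invariant in law. Its \emph{cost} is $\I[\sum_{e\in M}|e|]$. It is \emph{optimal} if its cost is $\beta$.
\end{definition}

The first result provides a certificate of optimality that involves only finite sets and depends on $\eta$ alone.

\begin{proposition}[Dual solution]\label{prop:dual}
There are weights $y_S=y_S(\eta)\ge0$, indexed by the finite subsets $S\subset\eta$ of odd cardinality and given by a measurable, translation-covariant rule, such that almost surely
\begin{equation}\label{eq:feasible}
\sum_{S\text{ separates }\{u,v\}}y_S\le|u-v|\qquad\text{for all distinct }u,v\in\eta,
\end{equation}
and $\I[\sum_Sy_S]=\beta$.
\end{proposition}

Every odd set separates at least one edge of a perfect matching. Summing \eqref{eq:feasible} over the edges therefore shows that every stationary matching has cost at least $\beta$. For an optimal one, equality forces the following two properties:
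\begin{equation}\label{eq:slack}
\begin{gathered}
\text{every edge gives equality in \eqref{eq:feasible};}\\
\text{every $S$ with $y_S>0$ separates exactly one edge.}
\end{gathered}
\end{equation}

The symmetric difference of two perfect matchings consists of finite cycles and doubly infinite paths. The next proposition is the main step of the paper.

\begin{proposition}[At most one infinite path]\label{prop:onepath}
Let $M,M'$ be optimal matchings of $\eta$ such that $(\eta,M,M')$ is stationary. Then almost surely $M\triangle M'$ has at most one infinite component.
\end{proposition}

Here is the idea. Move every point by a random vector of size $t$. A fixed matching becomes longer by $O(t^2)$ per unit volume, on average. If there were several infinite paths, we could choose between $M$ and $M'$ on stretches of $\ell$ edges and gain about $t\sqrt\ell$ on each. Paying a constant for every switch gives a net gain of order $t^2$ at best, which is inconclusive. With duality, however, we pay only for the \emph{change} of the dual weights at each switch. This change tends to zero with $t$, because the weights are a function of $\eta$. The gain then exceeds every multiple of $t^2$, which is impossible.

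\subsection{Exchanging two matchings}
We first relate finite matchings to stationary ones. In the next lemma, $A=A_R$ is a union of boundedly many boxes with sides comparable to $R$, in Euclidean space or a torus. We say that a matching \emph{covers} $A$ if it is a matching of a point set whose part in $A$ is $\eta\cap A$, and it leaves at most one point of $\eta\cap A$ unmatched. A segment of $N\cap A$ is \emph{$r$-short} if it joins two points of $\eta$ and has length at most $r$.

\begin{lemma}[Local limits]\label{lem:local}
Let $N=N_R$ be random matchings that cover $A$, with $\E\len(N\cap A)=O(R^d)$. Seen from a uniform point of $A$, the pairs $(\eta,N)$ are tight, and every subsequential limit is a stationary matching. Moreover,
\[
\E\len(N\cap A)\ge(\beta-o(1))|A|.
\]
If $\E\len(N\cap A)\le(\beta+o(1))|A|$, then every limit is optimal. In that case the mean length per unit volume of the segments that are not $r$-short tends to zero as $R\to\infty$ and then $r\to\infty$.
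\end{lemma}

Applied to minimal matchings of $Q_R$, the lemma shows that optimal stationary matchings exist.

\begin{definition}
A \emph{barrier} $A$ is either a slab $[0,w]\times\T'$, where $\T'$ is a rectangular torus of dimension $d-1$, or the region between two concentric parallel cubes whose faces are at distance $w$. Its width $w$ and all side lengths are comparable to $R$. We denote its boundary components by $\partial_1A$ and $\partial_2A$, and the surface midway between them by $\Sigma$.
\end{definition}

\begin{proposition}[Exchange]\label{prop:exchange}
Let $N_1,N_2$ be random matchings that cover a barrier $A$, with
\[
\E\len(N_i\cap A)\le(\beta+o(1))|A|,\qquad i=1,2.
\]
The segments that belong to exactly one of $N_1\cap A$ and $N_2\cap A$ form paths and cycles. These can be colored with colors $1$ and $2$ so that:
\begin{enumerate}[label=(\alph*)]
\item every end that lies on $\partial_iA$ has color $i$;
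\item the color changes only at the points of a set $P\subset\Sigma$ with $\E\#P=o(R^{d-1})$.
\end{enumerate}
\end{proposition}

Given such a coloring, let $J_{12}$ consist of the common segments, the parts of $N_1$ of color $1$, and the parts of $N_2$ of color $2$. Define $J_{21}$ by interchanging $N_1$ and $N_2$. Then
\begin{equation}\label{eq:conserve}
\len(J_{12})+\len(J_{21})=\len(N_1\cap A)+\len(N_2\cap A).
\end{equation}
The chain $J_{12}$ has the endpoints of $N_1$ on $\partial_1A$ and those of $N_2$ on $\partial_2A$. The reverse holds for $J_{21}$. In the interior of $A$, both chains have boundary $\eta+P$, apart from at most two unmatched points.

It remains to remove the defects $P$. In the plane, joining them by straight segments can cost order $R$ however few they are. The following lemma avoids this cost. For a set $\Gamma$ with unit neighborhood $\Gamma^+$, a random finite set $P$ and $\lambda\ge1$, put
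\[
\Err(P,\Gamma,\lambda):=\E\sum_{p\in P}\bigl(\dist(p,\Gamma)+C\lambda\bigr)+C\lambda^{-1/2}|\Gamma^+|+C.
\]

\begin{lemma}[Removal of defects]\label{lem:defects}
Let $\eta$ be a unit-rate Poisson process in a box or rectangular torus $D$ with sides at least $1$. Let $\Gamma\subset D$ be deterministic, nonempty and connected. If $J$ is any random chain in $D$ with $\partial J=\eta+P$, then for every $\lambda\ge1$,
\[
\E F(\eta)\le\E\len(J)+\Err(P,\Gamma,\lambda).
\]
\end{lemma}

No assumption is made on how $J$ and $P$ depend on $\eta$.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Let $\T'$ be a torus of dimension $d-1$ whose sides are $2R$ or $3R$. Let $a(\ell)$ be the mean of $F$ on $(\R/\ell\Z)\times\T'$. We claim that
\begin{equation}\label{eq:three-two}
3a(2R)-2a(3R)=o(R^{d-1}).
\end{equation}

Take nine copies $Z_i,U_i,V_i$, $i\in\Z/3\Z$, of the slab $[0,R/2]\times\T'$, carrying independent Poisson processes. Gluing them in the cyclic orders
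\[
(Z_1,U_1,Z_2,U_2,Z_3,U_3)\qquad\text{and}\qquad(Z_1,V_3,Z_3,V_2,Z_2,V_1)
\]
gives two tori of length $3R$. The cyclic orders
\[
(Z_i,U_i,Z_{i+1},V_i),\qquad i\in\Z/3\Z,
\]
give three tori of length $2R$. No slab occurs twice in one torus, so each of the five tori carries a unit-rate Poisson process.

Take minimal matchings of the two long tori, breaking ties uniformly. By translation invariance, each has mean length $(\beta+o(1))|Z_i|$ in $Z_i$. Proposition \ref{prop:exchange} therefore applies in every $Z_i$.

In the long tori, $Z_i$ is traversed from $U_{i-1}$ to $U_i$ and from $V_i$ to $V_{i-1}$. The two exchanged chains fit the passages from $U_{i-1}$ to $V_{i-1}$ and from $V_i$ to $U_i$. These are exactly the passages through $Z_i$ in the short tori. Keeping the segments in $U_i$ and $V_i$ unchanged, we obtain a chain on each short torus. By \eqref{eq:conserve}, their total mean length is $2a(3R)$. Their defects consist of $o(R^{d-1})$ points on the middle sections, in expectation, and at most two further points in all.

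Apply Lemma \ref{lem:defects} to each short torus. Take for $\Gamma$ the middle sections together with $K$ equally spaced coordinate hyperplanes in each direction. The error is at most
\[
\lambda\,o(R^{d-1})+CR/K+CK\lambda^{-1/2}R^{d-1}.
\]
Divide by $R^{d-1}$, and let $R$, then $\lambda$, then $K$ tend to infinity. This gives $3a(2R)\le2a(3R)+o(R^{d-1})$. Starting instead from minimal matchings of the short tori gives the reverse inequality, and \eqref{eq:three-two} follows.

Thus changing one side from $2R$ to $3R$ changes the mean length per unit volume by $o(1/R)$. Put $f(R)=R^{-d}\E F(\eta\cap\T_R)$. Changing the $d$ sides in turn gives $f(3R/2)-f(R)=o(1/R)$. Since $f(R)\to\beta$,
\[
|f(R)-\beta|\le\sum_{j\ge0}\bigl|f((3/2)^{j+1}R)-f((3/2)^jR)\bigr|=o(1/R).\qedhere
\]
\end{proof}

\section{Matching in the cube}\label{sec:cube}
\subsection{Main result}
\begin{theorem}\label{thm:cube}
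For every $d\ge2$ there is a constant $\gamma_d\in[0,\infty)$ such that
\[
\E F(\eta\cap Q_R)=\beta R^d+2d\,\gamma_dR^{d-1}+o(R^{d-1})\qquad\text{as }R\to\infty.
\]
\end{theorem}

\begin{remark}
Let $\eta_n$ be a Poisson process of intensity $n$ in the unit cube. By scaling, Theorem \ref{thm:cube} states that
\[
\E F(\eta_n)=\beta_dn^{(d-1)/d}+\bigl(2d\,\gamma_d+o(1)\bigr)n^{(d-2)/d}.
\]
In the plane, $\E F(\eta_n)-\beta_2\sqrt n\to4\gamma_2$. On the unit torus this difference tends to zero by Theorem \ref{thm:torus}.
\end{remark}

\subsection{Transplanting boundary layers}
We extract a boundary layer from the minimal matching of one cube and use copies of it to line a much larger cube. Fix an optimal stationary matching $M$. By stationarity, $\E\len(M\cap A)=\beta|A|$ for every region $A$. The mean number of points at which $M$ crosses a flat surface is at most $\beta$ times its area.

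\begin{lemma}[Tiling]\label{lem:tiling}
Let $R\ge1$, and let $\Gamma$ be connected with $\partial Q_R\subset\Gamma\subset Q_R$. Let $J$ be a random chain in $Q_R$ with $\partial J=\partial(M\cap Q_R)+P$. Then
\[
\beta R^d\le\E\len(J)+\Err(P,\Gamma,\lambda).
\]
The same bound holds if instead $\partial J=(\eta\cap Q_R)+P$.
\end{lemma}
\begin{proof}
Divide $Q_{kR}$ into $k^d$ translates of $Q_R$. In each, sample a copy of $J$ from its conditional law given the restriction of $(\eta,M)$. The endpoints of $M$ on interior faces cancel in pairs. Those on $\partial Q_{kR}$ have mean number $O(k^{d-1})$ for fixed $R$. Apply Lemma \ref{lem:defects} with the union of the translates of $\Gamma$, divide by $k^d$, and let $k\to\infty$. In the second case there are no endpoints of $M$ to consider.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cube}]
Write $Q=Q_R$, let $N$ be a minimal matching of $\eta\cap Q$, and put $b(R)=\E\len(N)-\beta R^d$. Let $\Gamma_K$ be the union of the hyperplanes $x_i\in(R/K)\Z$ within $Q$.

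Lemma \ref{lem:defects} with $J=M\cap Q$ and $\Gamma=\partial Q$ gives $b(R)\le CR^{d-1}$. Lemma \ref{lem:tiling} with $J=N$ and $\Gamma=\Gamma_K$ gives $b(R)\ge-o(R^{d-1})$, on letting $R$, $\lambda$ and $K$ tend to infinity in that order. It remains to show that $b(R)/R^{d-1}$ converges. Fix a small $\eps>0$ and let $R$ be large.

\medskip\noindent\textbf{Step 1: Separating the boundary layer.}
Applying Lemma \ref{lem:local} to the complement of a region $E\subset Q$ of the type considered there, we get
\begin{equation}\label{eq:even}
\E\len(N\cap E)\le\beta|E|+o(R^d).
\end{equation}
Hence Proposition \ref{prop:exchange} applies to $N$ and $M$ in the barrier formed by the points at distance between $\eps R$ and $2\eps R$ from $\partial Q$. Let color $1$ belong to the outer side. Extend the coloring to $Q$ by using color $1$ outside the barrier and color $2$ in the core.

For $s\in[3\eps R,4\eps R]$ and a face $\phi$ of $Q$, let $U_\phi$ be the set of points within $2\eps R$ of $\phi$ and at distance at least $s$ from all other faces. These $2d$ boxes are disjoint. Call their union $U$.

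The points within $4\eps R$ of two faces form a region of volume at most $C\eps^2R^d$. By \eqref{eq:even}, the mean length of $N$ and $M$ in this region is at most $C\eps^2R^d$. Averaging over $s$, we can therefore fix $s$ so that $N$ and $M$ cross the side walls of the boxes $U_\phi$ at most $C\eps R^{d-1}$ times on average.

Now give color $2$ to everything outside $U$. The mean number of color changes is at most $C\eps R^{d-1}$, and they all lie on $\Sigma$ or on the side walls. Let $J$ consist of the common segments, the parts of $N$ of color $1$, and the parts of $M\cap Q$ of color $2$. Let $J'$ be the complementary chain, so that
\begin{equation}\label{eq:sum}
\E\len(J)+\E\len(J')=2\beta R^d+b(R).
\end{equation}

\medskip\noindent\textbf{Step 2: The cost of the layer.}
We have $\partial J'=\partial(M\cap Q)+P'$. Here $P'$ consists of the color changes, the points of $M$ on $\partial Q\setminus U$, and possibly the point left unmatched by $N$. Thus $\E\#P'\le C\eps R^{d-1}$.

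Apply Lemma \ref{lem:tiling} with $\lambda=\eps^{-1/2}$. Take for $\Gamma$ the union of $\Sigma$, the sets $\partial U_\phi$, and $\Gamma_K$ with $K=\lceil\eps^{-1/8}\rceil$. The error is at most
\[
C\bigl(\lambda\eps R^{d-1}+R/K+K\lambda^{-1/2}R^{d-1}\bigr)\le C\eps^{1/8}R^{d-1}.
\]
Since $J$ coincides with $M$ outside $U$, equation \eqref{eq:sum} gives
\begin{equation}\label{eq:layer}
\sum_\phi\E\bigl[\len(J\cap U_\phi)-\len(M\cap U_\phi)\bigr]\le b(R)+C\eps^{1/8}R^{d-1}.
\end{equation}
Replacing $M$ by $J$ in $U_\phi$ removes the endpoints of $M$ on the face $\phi$. It creates defects only at the color changes and possibly at the unmatched point.

\medskip\noindent\textbf{Step 3: Lining a larger cube.}
Keep $R$ fixed and let $R'\to\infty$. Along each face of $Q_{R'}$ place
\[
k=(1-o(1))\Bigl(\frac{R'}{R-2s}\Bigr)^{d-1}
\]
translates of the corresponding box $U_\phi$, flush with the face and with pairwise disjoint interiors. Start from $M\cap Q_{R'}$. In each translate, replace $M$ by a copy of $J\cap U_\phi$, sampled from its conditional law given the restriction of $(\eta,M)$.

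By \eqref{eq:layer}, the resulting chain has mean length at most
\[
\beta R'^d+k\bigl(b(R)+C\eps^{1/8}R^{d-1}\bigr).
\]
Its defects are of three kinds. There are at most $Ck\eps R^{d-1}$ color changes on average. There are unmatched points, of mean number at most $k$, each within $2\eps R$ of $\partial Q_{R'}$. Finally, $M$ has on average $o(R'^{d-1})$ endpoints on the uncovered part of $\partial Q_{R'}$.

Apply Lemma \ref{lem:defects} with $\lambda=\eps^{-1/2}$. Take for $\Gamma$ the union of $\partial Q_{R'}$, the boundaries of the translates, and their copies of $\Sigma\cap U_\phi$. Then $|\Gamma^+|\le CR'^{d-1}$, and the error is at most $C\eps^{1/4}R'^{d-1}$ for large $R'$. Since $s\le4\eps R$ and $|b(R)|\le CR^{d-1}$, we obtain
\[
\limsup_{R'\to\infty}\frac{b(R')}{R'^{d-1}}\le\frac{b(R)}{R^{d-1}}+C\eps^{1/8}.
\]
This holds for all large $R$. Taking the lower limit in $R$ and letting $\eps\to0$ completes the proof.
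\end{proof}

\section{Conclusions}\label{sec:conclusions}
The surface-order term in the mean length of a random minimal matching exists and is due to the boundary alone. Our proofs leave the following questions open.
\begin{enumerate}
\item The argument uses compactness and gives no rate. A quantitative form of Proposition \ref{prop:onepath} would be a first step toward the torus correction predicted in \cite{BM}.
\item We treat Poisson samples. In the plane, the fluctuations of the sample size affect the length at the same order as the boundary does, so a fixed sample size requires a further argument.
\item We do not compute $\gamma_d$ or prove that it is strictly positive.
\item The traveling salesman tour is not covered. Our proof uses the exact dual description of matchings and the decomposition of the difference of two matchings into disjoint paths.
\end{enumerate}

\begin{thebibliography}{99}\small
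\bibitem{AW} M. Aizenman and J. Wehr, Rounding effects of quenched randomness on first-order phase transitions, \emph{Comm. Math. Phys.} 130 (1990), 489--528.
\bibitem{Ale} K. S. Alexander, Rates of convergence of means for distance-minimizing subadditive Euclidean functionals, \emph{Ann. Appl. Probab.} 4 (1994), 902--922.
\bibitem{BHH} J. Beardwood, J. H. Halton and J. M. Hammersley, The shortest path through many points, \emph{Proc. Cambridge Philos. Soc.} 55 (1959), 299--327.
\bibitem{BM} J. H. Boutet de Monvel and O. C. Martin, Mean field and corrections for the Euclidean minimum matching problem, \emph{Phys. Rev. Lett.} 79 (1997), 167--170.
\bibitem{Cerf} N. J. Cerf, J. Boutet de Monvel, O. Bohigas, O. C. Martin and A. G. Percus, The random link approximation for the Euclidean traveling salesman problem, \emph{J. Phys. I France} 7 (1997), 117--136.
\bibitem{DMT} M. D'Achille, F. Mattesini and D. Trevisan, Concentration for random Euclidean combinatorial optimization, arXiv:2602.21851 (2026).
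\bibitem{EJ} J. Edmonds and E. L. Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Programming} 5 (1973), 88--124.
\bibitem{HJW} A. E. Holroyd, S. Janson and J. W\"astlund, Minimal matchings of point processes, \emph{Probab. Theory Related Fields} 184 (2022), 571--611.
\bibitem{IM} Y. Imry and S.-K. Ma, Random-field instability of the ordered state of continuous symmetry, \emph{Phys. Rev. Lett.} 35 (1975), 1399--1401.
\bibitem{Jai} P. Jaillet, Cube versus torus models and the Euclidean minimum spanning tree constant, \emph{Ann. Appl. Probab.} 3 (1993), 582--592.
\bibitem{Kar} J. J. Karaganis, On the cube of a graph, \emph{Canad. Math. Bull.} 11 (1968), 295--296.
\bibitem{KR} K. Krishnan and G. Ray, Uniqueness and CLT for the ground state of the disordered monomer-dimer model on $\Z^d$, preprint (2024).
\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
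\bibitem{NS92} C. M. Newman and D. L. Stein, Multiple states and thermodynamic limits in short-ranged Ising spin-glass models, \emph{Phys. Rev. B} 46 (1992), 973--982.
\bibitem{NS01} C. M. Newman and D. L. Stein, Are there incongruent ground states in 2D Edwards--Anderson spin glasses?, \emph{Comm. Math. Phys.} 224 (2001), 205--218.
\bibitem{Pap} C. H. Papadimitriou, The probabilistic analysis of matching heuristics, in \emph{Proc. 15th Allerton Conference on Communication, Control and Computing}, 368--378.
\bibitem{RY} C. Redmond and J. E. Yukich, Limit theorems and rates of convergence for Euclidean functionals, \emph{Ann. Appl. Probab.} 4 (1994), 1057--1073.
\bibitem{Rhe} W. T. Rhee, Boundary effects in the traveling salesperson problem, \emph{Oper. Res. Lett.} 16 (1994), 19--25.
\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{Ste} J. M. Steele, Subadditive Euclidean functionals and nonlinear growth in geometric probability, \emph{Ann. Probab.} 9 (1981), 365--376.
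\bibitem{Su} Z.-Y. Su, How to improve on the Efron--Stein inequality, arXiv:2611.31241 (2026).
\bibitem{Yuk} J. E. Yukich, \emph{Probability Theory of Classical Euclidean Optimization Problems}, Lecture Notes in Mathematics 1675, Springer, 1998.
\end{thebibliography}

\appendix
\section{Proofs of results in Section \ref{sec:torus}}\label{app}

\subsection{The dual solution}
We use the theorem of Edmonds and Johnson \cite{EJ} in the following form. If $X$ is a finite metric space of even cardinality, then $F(X)$ is the maximum of $\sum_Sy_S$ over nonnegative weights on the odd subsets of $X$ that satisfy \eqref{eq:feasible} for all pairs in $X$. We also use the elementary fact that any $j$ points of $Q_R$ have a spanning tree of length at most $CRj^{(d-1)/d}$.

\begin{proof}[Proof of Proposition \ref{prop:dual}]
Let $X$ be $\eta\cap Q_R$, with one point removed if its cardinality is odd. The removal changes $F$ by at most $CR$. Among the maximizing weights, choose measurably one that minimizes $\sum_Sy_S\sqrt{\#S}$. Call a pair \emph{tight} if it gives equality in \eqref{eq:feasible}. The support of $y$ has two properties, both obtained by standard arguments \cite{Sch}.

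First, any two sets $S,T$ in the support are nested or disjoint. Otherwise, move a small amount of weight from $S,T$ to $S\cap T,S\cup T$ if these are odd, and to $S\setminus T,T\setminus S$ if not. This preserves \eqref{eq:feasible} and the total weight, and it strictly decreases the secondary objective.

Second, every $S$ in the support is connected by tight pairs. Otherwise $S$ splits into an odd part and a nonempty even part with no tight pair between them. A small amount of weight could then be moved from $S$ to the odd part, again decreasing the secondary objective.

\medskip\noindent\textbf{Sets of large cardinality.}
Consider the sets in the support with at least $k$ points. The minimal ones are disjoint, so there are at most $\#X/k$ of them. Choose a point in each. If some sets contain all the chosen points, they are nested, and we choose one more point outside the largest of them. Now every set with at least $k$ points separates an edge of any spanning tree on the chosen points. By \eqref{eq:feasible},
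\begin{equation}\label{eq:large}
\sum_{\#S\ge k}y_S\le CR\,(\#X/k+1)^{(d-1)/d}.
\end{equation}

\medskip\noindent\textbf{Sets of small cardinality.}
Let $\rho_k(u)$ be the distance from $u$ to its $k$th nearest neighbor in $X$, or $\sqrt dR$ if there is none. The sets in the support that contain $u$ and have fewer than $k$ points are nested. The largest misses a point within distance $\rho_k(u)$ of $u$. Hence
\begin{equation}\label{eq:small}
\sum_{S\ni u,\ \#S<k}y_S\le\rho_k(u).
\end{equation}
If $u,v$ lie in a set $S$ of the support, then every set of the support that separates them is contained in $S$. When $\#S<k$, a tight pair in $S$ therefore has length at most $\rho_k(u)+\rho_k(v)$. By connectivity, $\diam S\le2k\max_{u\in S}\rho_k(u)$. Thus
\begin{equation}\label{eq:wide}
\sum_{\#S<k,\ \diam S>r}y_S\le\sum_{u\in X}\rho_k(u)\,\mathbf 1\{\rho_k(u)>r/(2k)\}.
\end{equation}
For fixed $k$, we have $\E\sum_u\rho_k(u)^2\le C_kR^d$, since $\rho_k$ has exponential tails uniformly in $Q_R$.

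\medskip\noindent\textbf{Passage to the limit.}
View the points and weights from a uniform point of $Q_R$. By \eqref{eq:small}, a subsequence converges locally in law to a Poisson process with stationary weights on its finite odd subsets. Fatou's lemma gives \eqref{eq:feasible}. By \eqref{eq:large} and \eqref{eq:wide}, the mean weight per unit volume of sets with $\#S\ge k$ or $\diam S>r$ is uniformly small when first $k$ and then $r$ is large. The remaining weights are uniformly integrable by \eqref{eq:small}. Consequently
\[
\I\Bigl[\sum_Sy_S\Bigr]=\lim_{R\to\infty}R^{-d}\,\E F(X)=\beta.
\]
Finally, replace the weights by their conditional expectations given $\eta$. Taking these under the Palm measure of finite subsets gives a covariant rule. Both \eqref{eq:feasible} and the mean are preserved.
\end{proof}

\subsection{At most one infinite path}
Attach to the points $x\in\eta$ independent vectors $\xi_x$, uniform on $\{-1,1\}^d$. The process $\eta^t=\{x+t\xi_x:x\in\eta\}$ is again a unit-rate Poisson process. For $S\subset\eta$, let $y_S^t$ be the weight that the rule of Proposition \ref{prop:dual} assigns to the displaced set in $\eta^t$. Let $w_m(S)$ be the number of pairs of points of $\eta$ at distance at most $m$ that $S$ separates.

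\begin{lemma}\label{lem:continuity}
For every $m$, the quantity $\omega_m(t):=\I\bigl[\sum_Sw_m(S)\,|y_S^t-y_S|\bigr]$ tends to zero as $t\to0$.
\end{lemma}
\begin{proof}
Take $t$ so small that distances change by at most $1$. By \eqref{eq:feasible}, $\I[\sum_Sw_{m+1}(S)y_S]<\infty$. Since $\eta^t$ has the same law as $\eta$, the sets of diameter greater than $r$ contribute at most
\[
2\,\I\Bigl[\sum_{\diam S>r-1}w_{m+1}(S)\,y_S\Bigr]
\]
to $\omega_m(t)$. This tends to zero as $r\to\infty$.

The pairs $(S,\eta)$ with $\diam S\le r+1$, centered at the barycenter of $S$, have a finite Palm measure. By Lusin's theorem, $y_S$ agrees with a continuous function of the pair outside a set of arbitrarily small measure. The exceptional set has the same measure for $\eta^t$. Hence $y^t_S\to y_S$ in measure on the sets of diameter at most $r$. On these sets $w_m$ is integrable, and $y_S,y_S^t\le m+1$ whenever $w_m(S)>0$. Dominated convergence completes the proof.
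\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:onepath}]
Suppose that there are at least two infinite paths with positive probability. For a vertex $v$ of $M\triangle M'$, with partners $M(v)$ and $M'(v)$, put
\[
g_v=\frac{v-M'(v)}{|v-M'(v)|}-\frac{v-M(v)}{|v-M(v)|}.
\]
This is nonzero because almost surely no three points are collinear.

There are then $m,\delta>0$ such that a cube of diameter $m$ contains, with positive probability, vertices $u,v$ on different infinite paths with $|g_u|,|g_v|\ge\delta$. In every cell of a randomly shifted grid of such cubes, choose one such pair if there is one. Call the chosen pairs \emph{contacts}. They are disjoint and have some intensity $\nu>0$. By mass transport, a path that contains a contact vertex contains infinitely many in both directions. In this proof, constants may depend on $\nu$ and $\delta$.

\medskip\noindent\textbf{Step 1: Switching between $M$ and $M'$.}
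Mark the contacts independently with a small probability $p$. The vertices of marked contacts cut the infinite paths that contain them into finite \emph{stretches}. Form a $4$-regular multigraph whose nodes are the marked contacts and whose edges are the stretches. Its nodes have intensity $\nu p$ and its edges have intensity $2\nu p$.

Let $\mathcal E$ be any stationary set of stretches that has even degree at every node. It may depend on $\xi$. Obtain $J$ from $M$, and $J'$ from $M'$, by interchanging the edges of $M$ and $M'$ on the stretches in $\mathcal E$. In $J$ and in $J'$, every vertex outside the marked contacts has degree one. The two vertices of a marked contact have degrees of the same parity. Write $|e|_t$ for the length of an edge after displacement. We claim that
\begin{equation}\label{eq:lower}
\I\Bigl[\sum_{e\in J}\bigl(|e|_t-|e|\bigr)\Bigr]\ge-p\,\omega_m(t).
\end{equation}

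Let $n_S$ and $n_S'$ be the numbers of edges of $J$ and $J'$ that $S$ separates. Apply \eqref{eq:feasible} in $\eta^t$, and the first part of \eqref{eq:slack} in $\eta$. Since $\I[\sum_Sy_S^t]=\I[\sum_Sy_S]$, the left side of \eqref{eq:lower} is at least
\[
\I\Bigl[\sum_S(y_S^t-y_S)\,n_S\Bigr]=\I\Bigl[\sum_S(y_S^t-y_S)(n_S-1)\Bigr].
\]
If $y_S>0$, then $n_S+n_S'=2$ by the second part of \eqref{eq:slack}. There are two cases.
\begin{itemize}
\item Suppose that $S$ separates no marked contact. Then $n_S$ is odd. The term of $S$ is zero if $y_S>0$, and nonnegative if $y_S=0$.
\item Suppose that $S$ separates a marked contact. If $y_S>0$, then $|n_S-1|\le1$. If $y_S=0$, the term of $S$ is at least $-y_S^t$. Either way, it is at least $-|y_S^t-y_S|$.
\end{itemize}
The marks are independent of the weights, and $S$ separates a marked contact with conditional probability at most $p\,w_m(S)$. This proves \eqref{eq:lower}.

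\medskip\noindent\textbf{Step 2: Choosing the stretches.}
For a stretch $\sigma$, let $Z_\sigma$ be the sum of $g_v\cdot\xi_v$ over its interior vertices. Given everything except $\xi$, the variables $Z_\sigma$ are independent and symmetric. They are also independent of the vectors $\xi_v$ at the marked contacts.

Put $k=\lfloor1/(8p)\rfloor$, and call a stretch \emph{good} if its interior contains at least $k$ contact vertices. By Khintchine's inequality, a good stretch has $\E_\xi|Z_\sigma|\ge c\,\delta\sqrt k\ge c\,p^{-1/2}$.

The contact vertices on a single path belong to different contacts, so they are marked independently. The probability that a given one and at least one of the next $k$ are marked is at most $kp^2$. Hence the stretches that are not good have intensity at most $2\nu kp^2\le\nu p/4$, and the good ones have intensity at least $7\nu p/4$.

Take a second randomly shifted grid. Keep only those good stretches whose two end nodes lie in the same cell. If the cells are large enough, the kept stretches have intensity at least $3\nu p/2$. In each cell, choose a spanning forest of the multigraph of kept stretches, without looking at $\xi$. The forest edges have intensity at most $\nu p$. The other kept stretches, which we call \emph{free}, thus have intensity at least $\nu p/2$.

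Each free stretch closes a unique cycle with the forest. Let $\mathcal E$ be the sum modulo $2$ of these cycles over the free stretches with $Z_\sigma<0$. It has even degree at every node. A free stretch lies in $\mathcal E$ exactly when $Z_\sigma<0$. Whether a forest edge lies in $\mathcal E$ is independent of its own variable $Z_\sigma$. Therefore
\begin{equation}\label{eq:gain}
\I\Bigl[\sum_{\sigma\in\mathcal E}Z_\sigma\Bigr]
=-\frac12\,\I\Bigl[\sum_{\sigma\text{ free}}|Z_\sigma|\Bigr]\le-c\sqrt p.
\end{equation}

\medskip\noindent\textbf{Step 3: The contradiction.}
For $e=\{u,v\}$, the inequality $|a+h|\le|a|+h\cdot a/|a|+|h|^2/(2|a|)$ gives
\[
|e|_t-|e|\le t\,\frac{u-v}{|u-v|}\cdot(\xi_u-\xi_v)+\frac{Ct^2}{|e|}.
\]
The reciprocal of the nearest-neighbor distance has finite mean, because $d\ge2$. So the last term, summed over $J$, has intensity at most $Ct^2$.

The linear term, summed over $M$, has mean zero. Switching a stretch $\sigma$ changes this sum by $tZ_\sigma$, plus terms involving $\xi$ at its two endpoints. The endpoint terms have mean zero, since $\mathcal E$ does not depend on those vectors. Combining this with \eqref{eq:lower} and \eqref{eq:gain}, we find
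\[
-p\,\omega_m(t)\le-c\,t\sqrt p+Ct^2 .
\]
Set $p=\Lambda t^2$, divide by $t^2$, and let $t\to0$. Lemma \ref{lem:continuity} gives $c\sqrt\Lambda\le C$ for every $\Lambda>0$, a contradiction.
\end{proof}

\subsection{Local limits and the exchange}
\begin{proof}[Proof of Lemma \ref{lem:local}]
Mark each point with the vector to its partner. A point at distance greater than $r$ from $\partial A$ whose edge is longer than $r$ accounts for at least $r/2$ of $\len(N\cap A)$. The mean proportion of points with edges longer than $r$ is thus at most $C/r+o(1)$, where $C$ is independent of $r$ and $R$. This gives tightness, and shows that every limit is a perfect matching. Averaging over the origin makes the limit stationary.

Along a convergent subsequence, the mean length per unit volume of the $r$-short segments converges to the corresponding quantity for the limit. Indeed, their local contribution is dominated in terms of Poisson counts. As $r\to\infty$, the limiting quantity increases to the cost of the limit matching, which is at least $\beta$. All the remaining assertions follow.
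\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exchange}]
Let $G$ be the graph of the segments that belong to exactly one of $N_1\cap A$ and $N_2\cap A$. Segments are joined only at common endpoints. Call a component of $G$ \emph{crossing} if it is a path from $\partial_1A$ to $\partial_2A$.

Give color $2$ to each noncrossing component with an end on $\partial_2A$, and color $1$ to the other noncrossing components. Cut each crossing component at one of its intersections with $\Sigma$, and color its two parts according to their ends. Then (a) holds, and $\#P$ is the number of crossing components.

Constants in the rest of the proof may depend on the shape of the barrier. It suffices to prove (b) along a subsequence on which $(\eta,N_1,N_2)$, seen from a uniform point of $A$, converges. By Lemma \ref{lem:local}, the limit is a stationary pair of optimal matchings.

Write $B_x(m)$ for the cube of side $m$ centered at $x$. For $k>m$ and $B_x(k)\subset A$, let $\chi_{m,k}(x)$ be the number of components of $G\cap B_x(k)$ that meet both $B_x(m)$ and $\partial B_x(k)$. Define $\chi_{m,k}$ in the same way for the limit, at the origin.

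In the limit, the number of edges meeting $B_0(m)$ has finite mean, because the cost is finite. This number bounds $\chi_{m,k}$. As $k\to\infty$, the variable $\chi_{m,k}$ eventually equals the number of infinite components meeting $B_0(m)$, which is at most one by Proposition \ref{prop:onepath}. For each $m$ we can thus choose $k$ with $\E\chi_{m,k}<3/2$.

We transfer this bound to finite $R$. Deleting a segment that meets $B_x(k)$ changes $\chi_{m,k}(x)$ by at most two. By Lemma \ref{lem:local}, the number of such segments that are not $r$-short has arbitrarily small mean, averaged over $x$, when $r$ is large. The count formed from $r$-short segments alone is almost surely continuous under local convergence and is dominated in terms of Poisson counts. Hence, for large $R$,
\[
\int_{\{x:\,B_x(k)\subset A\}}\E\chi_{m,k}(x)\,dx\le2|A|.
\]

Each crossing component traverses the whole width $w$ of the barrier. It therefore contributes to $\chi_{m,k}(x)$ for all $x$ in a set of volume at least $c\,m^{d-1}w$. Distinct components of $G$ contribute distinct components of $G\cap B_x(k)$. It follows that
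\[
\E\#P\le\frac{2|A|}{c\,m^{d-1}w}\le\frac{CR^{d-1}}{m^{d-1}}.
\]
Since $m$ is arbitrary and $d\ge2$, this proves (b).
\end{proof}

\subsection{Removal of defects}
\begin{proof}[Proof of Lemma \ref{lem:defects}]
Divide $D$ into congruent cells with sides between $1$ and $2$. The cells that meet $\Gamma$ form a connected family, and their number is $L\le C|\Gamma^+|$. The vertices of a finite connected graph can be ordered so that consecutive ones are at graph distance at most three \cite{Kar}. Order the cells in this way, so that consecutive cells are within distance $C$.

Fix a unit cube in each cell. Call it \emph{active} if it contains at most one point of $\eta$. The cubes are active independently with probability $2/e$. An active cube is empty or contains one uniform point, with probability $1/2$ each. We may therefore write
\[
\eta=\eta_0+\{z_j:\epsilon_j=1\},
\]
where $z_1,\dots,z_m$ are points of the active cubes, listed in order, and $\eta_0$ is the part of $\eta$ outside these cubes. Given $\eta_0$ and the $z_j$, the $\epsilon_j$ are independent fair bits.

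\medskip\noindent\textbf{Step 1: Moving the defects.}
Join each $p\in P$ to the center of a nearest cell in the family. This costs at most $\dist(p,\Gamma)+C$ per point and leaves at most one defect per cell.

If $m=0$, pair the remaining defects along the ordering, leaving out at most one. This costs at most $CL$. The event $m=0$ has probability $(1-2/e)^L$, so this cost contributes at most $C$ to the mean.

Assume from now on that $m\ge1$. Let $h_i$ be the distance from the center of the $i$th cell to the nearest $z_j$. The $h_i$ and the gaps between consecutive $z_j$ have exponential tails. Hence, on the event $m\ge1$,
\begin{equation}\label{eq:gaps}
\E\sum_i(h_i-\lambda)_+\le CL/\lambda,
\qquad \E V\le CL,\qquad\text{where }V:=\sum_{j<m}|z_j-z_{j+1}|^2.
\end{equation}
Move each remaining defect to the nearest $z_j$. We obtain a chain $\tilde J$ with $\partial\tilde J=\eta+\{z_j:j\in I\}$, where $\#I\le\#P$, and
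\begin{equation}\label{eq:moved}
\len(\tilde J)\le\len(J)+\sum_{p\in P}\bigl(\dist(p,\Gamma)+C\lambda\bigr)+\sum_i(h_i-\lambda)_+ .
\end{equation}

\medskip\noindent\textbf{Step 2: A change of variables.}
Condition on $\eta_0$ and the $z_j$. Let $X_0$ be whichever of $\eta_0$ and $\eta_0+\{z_m\}$ has even cardinality. For $\pi\in(\Z/2\Z)^{m-1}$, put
\[
X_\pi=X_0+\sum_{j<m}\pi_j\{z_j,z_{j+1}\},\qquad\Phi(\pi)=F(X_\pi).
\]
By \eqref{eq:chain}, changing $\pi_j$ changes $\Phi$ by at most $|z_j-z_{j+1}|$.

Now take $\pi_j=\epsilon_1+\dots+\epsilon_j$. This vector is uniformly distributed, and $X_\pi$ is whichever of $\eta$ and $\eta+\{z_m\}$ is even. In particular $F(\eta)\le\Phi(\pi)$. Similarly $\partial\tilde J=X_{\pi+\pi^I}$, where $\pi^I_j$ is the parity of $\#(I\cap[1,j])$. Thus
\[
\len(\tilde J)\ge\Phi(\pi+\pi^I).
\]

For every fixed set $I$, the vector $\pi+\pi^I$ is also uniform. Let $\bar\Phi$ be the mean of $\Phi$. The bounded differences inequality gives
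\[
\E_\pi\exp\bigl(\theta\,[\bar\Phi-\Phi(\pi+\pi^I)]\bigr)\le e^{\theta^2V/8},\qquad\theta>0.
\]
Bounding a maximum by a sum of exponentials and using Jensen's inequality, we get
\[
\E_\pi\max_{I}\bigl[\bar\Phi-\Phi(\pi+\pi^I)-\lambda\#I\bigr]
\le\frac1\theta\log\sum_Ie^{\theta^2V/8-\theta\lambda\#I}
\le\frac{\theta V}8+\frac{m\,e^{-\theta\lambda}}{\theta}.
\]
For $\theta=\lambda^{-1/2}$, the right side is at most $C\lambda^{-1/2}(V+L)$. The maximum covers the random set $I$ from Step 1. Therefore, conditionally on $\eta_0$ and the $z_j$,
\[
\E F(\eta)\le\bar\Phi\le\E\len(\tilde J)+\lambda\,\E\#P+C\lambda^{-1/2}(V+L).
\]
Taking expectations and using \eqref{eq:gaps} and \eqref{eq:moved} proves the lemma.
\end{proof}

\end{document}
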